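# Holes of prescribed residue and small planar patterns are hard to detect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Even holes and odd holes can be detected in polynomial time, even with a fixed lower bound on their length. We show that this fails for every modulus $q\ge4$, unless P = NP: for every residue $r$, it is NP-complete to decide whether a triangle-free graph has a hole of length at least five and congruent to $r$ modulo $q$. The same construction refutes, unless P = NP, a conjecture of Aboulker, Bonnet, Picavet and Trotignon on induced subdivisions of planar subcubic graphs. It also reduces the size of the smallest graph known to be NP-complete to detect as an induced minor from 68 vertices to 10.

## 1. Introduction

Graphs are finite and simple. A *hole* is an induced cycle of length at least four. A *branch vertex* is a vertex of degree at least three.

### Holes modulo $q$

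For fixed integers $q,r$ and $\ell\ge4$, let $\mathrm{HOLE}(q,r,\ell)$ be the problem of deciding whether a graph has a hole whose length is at least $\ell$ and congruent to $r$ modulo $q$.

For $q=2$ the problem is always polynomial. This was proved:

- for even holes by Conforti, Cornuéjols, Kapoor and Vušković [7];
- for odd holes by Chudnovsky, Scott, Seymour and Spirkl [5];
- for long odd holes by Chudnovsky, Scott and Seymour [4];
- for long even holes by Cook and Seymour [8].

Both [4] and [8] raise the problem of other moduli. The known hardness results need extra input. Bienstock [2] proved NP-completeness of finding an odd hole through a prescribed vertex. Hajebi proved W[1]-hardness when $\ell$ is a parameter (see [8]). To our knowledge, no case with fixed $\ell$ and $q\ge3$ had been classified.

**Theorem 1.** Let $q\ge4$, $\ell\ge4$ and $r$ be integers such that $\ell\ge5$ or $r\not\equiv4\pmod q$. Then $\mathrm{HOLE}(q,r,\ell)$ is NP-complete, even on triangle-free graphs.

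For example, it is NP-complete to detect a hole of length $1$ modulo $4$, or a hole of length divisible by $q$ for any fixed $q\ge5$. The theorem does not cover the modulus $3$, or the case $\ell=4$, $r\equiv4$. These remain open.

### Induced subdivisions

Let $H$-ISC be the problem of deciding whether a graph contains a subdivision of $H$ as an induced subgraph. It is polynomial for $K_{2,3}$ [6] and $K_4$ [13], and NP-complete for $K_5$ [14]. Aboulker, Bonnet, Picavet and Trotignon [1] found the first hard subcubic $H$, a non-planar graph on 66 vertices. They conjectured that, for subcubic $H$, the problem $H$-ISC is in P if and only if $H$ is planar.

**Theorem 2.** Let $H$ have girth at least five. If some block of $H$, considered on its own, has at least four branch vertices, then $H$-ISC is NP-complete.

Theorem 2 applies to the planar subcubic graph on 8 vertices obtained from $K_4$ by subdividing each edge of a 4-cycle once. So the conjecture is false unless P = NP. The theorem also proves the hardness half of the conjecture for girth at least five, and it gives a dichotomy.

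**Corollary 3.** Let $H$ be 2-connected, subcubic and of girth at least five. Then $H$-ISC is polynomial if $H$ has at most two branch vertices, and NP-complete otherwise.

The conjecture fails even for trees.

**Theorem 4.** There is a subcubic tree $T$ on 14 vertices for which $T$-ISC is NP-complete.

### Induced minors

Detecting $H$ as an induced minor is polynomial when $H$ has at most five vertices [10]. As recorded in [10], the smallest known hard $H$ is the 68-vertex non-planar graph of Fellows, Kratochvíl, Middendorf and Pfeiffer [11]. The known planar example, due to Korhonen and Lokshtanov [12], is a tree with more than $2^{300}$ vertices.

**Theorem 5.** Let $K_4^\bullet$ be the 10-vertex graph obtained from $K_4$ by subdividing every edge once. Deciding whether a graph contains $K_4^\bullet$ as an induced minor is NP-complete.

### Method and credit

We start from the key idea of Lévêque, Lin, Maffray and Trotignon [14], which develops Bienstock's reduction. Two parallel paths are forced to make the same choices, and each prevents the other from escaping along the edges that enforce consistency. This controls the holes through two prescribed vertices. For Theorem 1 no vertex is prescribed, so we must control every hole.

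We therefore use many parallel paths, one per clause, and synchronise all of them with one biclique per variable. The layout of rows crossed by separating bicliques is that of Bonnet and Chang [3], who used it for Maximum Independent Set. Czyżewska, Masařík, Pilipczuk and Rzążewski [9] showed that the graphs of [3] exclude $K_4^\bullet$ as an induced minor, and Section 5 uses their star argument.

Here each row is a reversible counter that checks a clause, and the rows are joined in series. A hole that uses a biclique edge must turn back at that biclique. It then has only two strands, which confines its length to a few residues.

All the problems above are clearly in NP, so we prove only hardness.

## 2. The construction

We reduce from Positive 1-in-3 SAT, which is NP-complete [15]. An instance $\varphi$ is a list of $m$ three-element subsets of $\{1,\dots,n\}$, called clauses. It is *satisfiable* if some $\xi\in\{0,1\}^n$ has $\sum_{i\in c}\xi_i=1$ for every clause $c$. We may repeat clauses freely.

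Fix integers $\alpha,\tau\ge1$ and $\gamma,e\ge0$.

**Wires.** The *wire* of a clause $c$ is built as follows. For $0\le i\le n$ and $\sigma\in\{0,1\}$, take a path $J(i,\sigma)$ of length $\gamma$, called a *junction of layer $i$*. Its ends are its *left* and *right* vertices, which coincide if $\gamma=0$.

Consider all $1\le i\le n$ and $b,\sigma,\sigma'\in\{0,1\}$ such that
$$\sigma'=\sigma+b\ \text{ if } i\in c,\qquad \sigma'=\sigma\ \text{ if } i\notin c .$$
For each such choice, add a new path from the right vertex of $J(i-1,\sigma)$ to the left vertex of $J(i,\sigma')$. This path is a *lane of value $b$ in column $i$*. It consists of three consecutive subpaths:

- a *left leg* of length $\alpha$;
- a *middle* of length $\tau$;
- a *right leg* of length $\alpha+be$.

The two ends of the middle are *marked*, and have value $b$. The *left terminal* of the wire is the left vertex of $J(0,0)$. Its *right terminal* is the right vertex of $J(n,1)$.

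A *plain wire* is built in the same way with $c=\emptyset$, using only $\sigma=0$. Its right terminal is the right vertex of $J(n,0)$.

Given $b$, each of $\sigma,\sigma'$ determines the other. Hence:

> **(R)** Two lanes attached to the same side of a junction have different values.

A *traversal* of a wire is a path in it between its terminals that uses one lane in each column. The values of these lanes spell a word $\xi\in\{0,1\}^n$. A plain wire has a traversal for every $\xi$. The wire of $c$ has one exactly when $\sum_{i\in c}\xi_i=1$.

**Hosts.** Take a disjoint union of wires, and let $W_i$ be the set of all marked vertices in column $i$. For each $i$, add all edges between vertices of $W_i$ with different values, including within one wire. Call these *conflict edges*, and call the resulting graph a *cable*.

Every traversal is an induced path of the cable. Traversals of two different wires have no edge between them if and only if they spell the same word.

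A *host* is obtained from a cable by adding two disjoint graphs $L$ and $R$, joining each left terminal to exactly one vertex of $L$, and joining each right terminal to exactly one vertex of $R$.

Deleting $W_i$ from a host separates it into the part *left of column $i$*, the part *right of column $i$*, and the interiors of the individual middles in column $i$. Column $i$ is *mixed* for a subgraph $F$ if $F$ contains vertices of $W_i$ of both values.

**Lemma 6.** In a host, let $C$ be a cycle, or a path with both ends outside the cable. If $C$ has no mixed column, then it meets each wire in a traversal or not at all, and all these traversals spell the same word.

*Proof.* $C$ uses no conflict edge, so it uses each lane completely or not at all. By (R), it never uses two lanes on the same side of a junction. Thus it never changes direction inside a wire, and it can leave a wire only at a terminal. The words agree because no column is mixed. ∎

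The next lemma describes all other holes.

**Lemma 7.** Let $C$ be a hole of a host, and suppose that $C$ has a mixed column. Then one of the following holds.

**(a)** $C$ meets at most one junction, and its length is $4$, $\tau+2$, $2\alpha+1$ or $2\alpha+e+1$.

**(b)** For some $0\le k\le k'\le n$, $C$ consists of two disjoint *strands*, a *left cap* joining their left ends, and a *right cap* joining their right ends, where:

- each strand runs inside a wire from the left vertex of a junction of layer $k$ to the right vertex of a junction of layer $k'$, using one lane in each intervening column;
- the two strands use the same value in each of these columns;
- the left cap either has its interior in $L$, or consists of two right legs and one or two conflict edges and has length $2\alpha+2$, $2\alpha+2e+2$ or $2\alpha+e+1$;
- the right cap either has its interior in $R$, or consists of two left legs and one or two conflict edges and has length $2\alpha+1$ or $2\alpha+2$.

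In particular, $C$ meets at most two junctions of each layer.

*Proof.* Let $i$ be any mixed column, and let $T_i$ be the subgraph of $C$ induced by its vertices in $W_i$. Two vertices of $T_i$ with the same value are non-adjacent, since otherwise they form a triangle with a vertex of the other value. So $T_i$ is a complete bipartite graph of maximum degree at most two.

If $T_i$ is a 4-cycle, then (a) holds. We may therefore assume that, for every mixed column, $T_i$ is a path. It is either a single edge, whose ends have different values, or a two-edge path, whose ends have the same value.

Fix a mixed column $i$. The path $C-V(T_i)$ avoids $W_i$. If it lies in the interior of a middle, then $C$ has length $\tau+2$ and (a) holds. Otherwise it lies entirely to the left or entirely to the right of column $i$.

Suppose it lies to the left. Then $C$ leaves the two ends of $T_i$ along left legs. If these legs reach the same junction, then $T_i$ is an edge by (R), so $C$ has length $2\alpha+1$ and (a) holds. Otherwise they reach distinct junctions of layer $i-1$, and together with $T_i$ they form a right cap.

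Follow $C$ from both ends of this cap. Neither end can return along another left leg of column $i$, because only two edges of $C$ leave $T_i$. So both ends cross their junctions and continue to the left.

If the next column is not mixed, both ends pass through it on lanes of the same value. By (R), they reach distinct junctions and cannot turn back there. This repeats until one of two things happens.

*The ends reach a mixed column $k$.* They arrive along right legs at the two ends of $T_k$, and $T_k$ closes the hole. The left cap has length $2\alpha+2$ if both values are $0$, length $2\alpha+2e+2$ if both are $1$, and length $2\alpha+e+1$ otherwise.

*The ends reach layer $0$ and enter $L$.* Then no column to the left of $i$ is mixed. If the remainder of $C$ re-entered the cable, the same reasoning would force it to run right until it reached $W_i$. This would give a third edge of $C$ leaving $T_i$. So the remainder lies in $L$.

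In both cases (b) holds. If $C-V(T_i)$ lies to the right of column $i$, the argument is the mirror image. The only change is that two right legs reaching the same junction give length $2\alpha+e+1$. ∎

## 3. Proof of Theorem 1

All congruences in this section are modulo $q$.

**Parameters.** Let $e=2$ if $q=4$ and $r$ is even, and let $e=0$ otherwise. In both cases $2e\equiv0$. We choose $\tau\ge2$ such that
$$r+2\tau\not\equiv 3,\ 4,\ e+2,\ e+3, \tag{1}$$
$$\tau+2\not\equiv r. \tag{2}$$

To see that this is possible, count the residues of $\tau$ excluded by (1).

- If $e=2$, then $r+2\tau$ is even, so (1) says only that $r+2\tau\not\equiv0 \pmod 4$. Two residues are excluded.
- If $e=0$, then (1) says that $r+2\tau\not\equiv2,3,4$. This excludes three residues when $q$ is odd, two when $q$ is even and $r$ is odd, and four when $q$ and $r$ are both even. In the first of these cases $q\ge5$, and in the last $q\ge6$.

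So (1) excludes at most $q-2$ residues. Since (2) excludes only one, $\tau$ exists.

As $5\not\equiv7$, we can choose $\alpha\in\{2,3\}$ with $2\alpha+1\not\equiv r$. If $e=2$, then $q$ and $r$ are even while $2\alpha+e+1$ is odd. Thus in all cases
$$2\alpha+1\not\equiv r,\qquad 2\alpha+e+1\not\equiv r. \tag{3}$$
Finally, choose $\gamma\ge0$ with
$$2\alpha+\tau+\gamma\equiv0. \tag{4}$$

**The graph.** Repeat clauses so that $m$ is even and $m\ge\max(2q,\ell)$. Take the cable formed by the $m$ clause wires. Let $s_j,t_j$ be the left and right terminals of wire $j$, with indices modulo $m$.

Join the wires in a ring by new paths, called *connectors*:

- For even $j$, join $s_j$ to $s_{j+1}$ by a path of length $2\alpha+2$.
- For odd $j$, join $t_j$ to $t_{j+1}$ by a path of length $2\alpha+1$ or $2\alpha+2$.

Use length $2\alpha+1$ exactly $d$ times, where $0\le d<q$ and
$$m(\gamma+2\alpha+2)-d\equiv r. \tag{5}$$
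This is possible because there are $m/2\ge q$ odd indices.

The resulting graph $G$ is a host, with $L$ and $R$ formed by the interiors of the connectors. It has $O(mn)$ vertices and can be built in polynomial time.

It is also triangle-free. A triangle would have to contain a conflict edge. Its third vertex cannot be marked, because $G[W_i]$ is bipartite when $\tau\ge2$. It cannot be unmarked either: since $\alpha\ge2$, all marked neighbours of an unmarked vertex lie on a single lane.

**Suppose $\xi$ satisfies $\varphi$.** Take the traversal spelling $\xi$ in every wire, together with all connectors. They form a hole of length at least $m\ge\ell$.

By (4), each traversal has length congruent to $\gamma+e\sum_i\xi_i$. Since $m$ is even, $me\equiv0$. By (5), the length of the hole is congruent to $r$.

**Suppose $G$ has a hole $C$ of length at least $\ell$ and congruent to $r$.** We show that $C$ has no mixed column.

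The hypothesis of the theorem rules out length $4$. Together with (2) and (3), this excludes case (a) of Lemma 7.

Consider case (b). The two strands have equal length. By (4), this length is congruent to $\gamma$ plus a multiple of $e$. Their total length is therefore congruent to $2\gamma$.

Whether or not the caps are connectors, the left cap has length congruent to $2\alpha+2$ or $2\alpha+e+1$, and the right cap has length $2\alpha+1$ or $2\alpha+2$. Hence
$$|C|\equiv 2\gamma+4\alpha+x\equiv-2\tau+x\qquad\text{for some }x\in\{3,\,4,\,e+2,\,e+3\}.$$
This contradicts (1).

So $C$ has no mixed column. By Lemma 6 it traverses every wire that it meets, and therefore goes around the whole ring. Its traversals spell a common word, which satisfies every clause. ∎

## 4. Induced subdivisions

From now on $\alpha=\tau=1$ and $\gamma=e=0$. Each junction is a single vertex, and the interior of each lane is an edge with both ends marked. We also assume that $m$ is odd.

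Let $H$ be a graph whose vertices are partitioned into a left side and a right side. Designate one edge $xy$, with $x$ on the left and $y$ on the right. Build a host $G(H,\varphi)$ as follows.

1. Keep all vertices of $H$ and all edges within a side.
2. Replace each edge between the sides, other than $xy$, by a plain wire. Join its left and right terminals to the left and right ends of that edge.
3. Replace $xy$ by the $m$ clause wires in series. That is, add the edges $xs_1$ and $t_my$. For $j<m$, add a new common neighbour of $t_j,t_{j+1}$ if $j$ is odd, and of $s_j,s_{j+1}$ if $j$ is even. Call this series the *chain*.
4. Add all conflict edges, so that the wires form one cable.

Vertices of $H$ keep their degrees. We record three facts.

> **(F1)** If $\varphi$ is satisfiable, then $G(H,\varphi)$ contains an induced subdivision of $H$ in which every edge between the sides is subdivided.

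For this, use the traversals spelling a satisfying word.

> **(F2)** Suppose a subgraph with no mixed column contains a path whose ends are in $V(H)$ and whose interior is non-empty and avoids $V(H)$. Then this path runs through one plain wire or through the whole chain. In the latter case $\varphi$ is satisfiable.

This follows from Lemma 6.

> **(F3)** The left neighbours of a junction form a clique, and so do its right neighbours. In an induced subgraph $F$, each of these cliques has at most one vertex unless it lies in a mixed column. A marked vertex in an unmixed column has degree at most two in $F$.

This follows from (R) and the definition of the conflict edges.

**Lemma 8.** Let $F$ be an induced subgraph of $G(H,\varphi)$ with no cycle of length three or four. For each mixed column $i$, the vertices of $F$ in $W_i$ induce a star. Fix a centre $w_i$ of this star. Then:

1. every branch vertex of $F$ outside $V(H)$ is one of the $w_i$;
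2. no component of $F-w_i$ has vertices both left and right of column $i$.

*Proof.* Since $F$ has no triangle, its vertices in $W_i$ induce a complete bipartite graph. Since $F$ has no 4-cycle, this graph is a star.

Every marked vertex has exactly one neighbour outside $W_i$. So each vertex of the star other than $w_i$ has degree at most one in $F-w_i$. It is therefore not a branch vertex of $F$, and not an interior vertex of a path of $F-w_i$. This proves the second statement.

By (F3) and triangle-freeness, junctions and marked vertices of unmixed columns have degree at most two in $F$. So do the vertices added in step 3. This proves the first statement. ∎

### Proof of Theorem 2

For a 2-connected graph $B$, let $\beta(B)$ be its number of branch vertices. Define its *rank* as the pair $(\beta(B),\,|E(B)|-|V(B)|)$, and order ranks lexicographically. Subdividing edges preserves rank. A proper 2-connected subgraph of $B$ has smaller rank than $B$.

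Let $B$ be a 2-connected block of $H$ of maximum rank, and put $k=\beta(B)\ge4$. Partition $V(B)$ into two sides, each containing at least two branch vertices of $B$. Each component of $H-V(B)$ has at most one neighbour in $B$. Put it on the side of that neighbour, or on the left if it has none.

All edges between the sides belong to $B$. Designate any one of them, and let $G=G(H,\varphi)$. By (F1), it suffices to show that $\varphi$ is satisfiable if $G$ contains an induced subdivision $H'$ of $H$.

Let $G^*=G-(V(H)\setminus V(B))$. Every 2-connected subgraph of $G$ lies in $G^*$ or in a block $B'\ne B$ of $H$.

Such a block $B'$ can contain a maximum-rank block of $H'$ only if $B'$ itself has maximum rank. It then contains at most one, since two of them would share all $k$ branch vertices of $B'$. But $H$ and $H'$ have equally many blocks of maximum rank. Therefore $G^*$ contains a maximum-rank block $F$ of $H'$.

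The graph $F$ is induced, is 2-connected, has girth at least five, and has the same rank as $B$. By Lemma 8, for each mixed column, $F$ avoids everything to its left or everything to its right. So $F$ has at most two mixed columns.

- If $F$ has two mixed columns, then it avoids $V(H)$, and $\beta(F)\le2$.
- If $F$ has one mixed column, then it avoids one side of $H$, and $\beta(F)\le(k-2)+1$.

Both cases contradict $\beta(F)=k$, so $F$ has no mixed column. By Lemma 8 and (F2), $F$ is a subdivision of a 2-connected subgraph of $B$, with each edge between the sides routed through its wire or through the chain. The ranks agree, so this subgraph is all of $B$. Thus $F$ runs through the chain, and $\varphi$ is satisfiable. ∎

### Proof of Corollary 3

The number of branch vertices of $H$ is even. By Theorem 2, only the cases of zero and two branch vertices remain. Both follow by standard arguments, as in [4, 6, 8].

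If $H$ is a cycle of length $h$, guess an induced path of length $h-2$. Delete its interior and all neighbours of its interior except its two ends. Then test whether the ends are connected.

Otherwise $H$ consists of three paths, of lengths $\ell_1,\ell_2,\ell_3$, between two vertices. Put $h=|V(H)|$. We seek an induced subgraph formed by three internally disjoint $v$–$v'$ paths $P_i$ of lengths at least $\ell_i$.

If two of the $P_i$ have length at most $h$, guess them and the first $h$ edges of the third path, or all of it if it is shorter. If necessary, complete the third path by a shortest path whose interior avoids the guessed vertices and has no guessed neighbour other than its own two ends.

Otherwise, the initial segments of the $P_i$ at $v$, of lengths $\ell_i$, induce a subdivided claw $Y$. Guess $Y$. Delete its non-leaf vertices and their neighbours, keeping its three leaves. The three-in-a-tree algorithm [6] decides in polynomial time whether three given vertices lie in an induced tree. Apply it to the leaves of $Y$. A minimal such tree, together with $Y$, is an induced subdivision of $H$. ∎

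### Proof of Theorem 4

Take a path $c_1p_1op_2c_2$ and a vertex $c_0$ adjacent to $o$. Attach two leaves to each of $c_0,c_1,c_2$, and one leaf to each of $p_1,p_2$. This is a subcubic tree $T$ on 14 vertices.

Put $c_1,c_2$ and their leaves on the left, and all other vertices on the right. Designate the edge $c_1p_1$. By (F1), it suffices to show that $\varphi$ is satisfiable if $G(T,\varphi)$ contains an induced subdivision $F$ of $T$.

Let $o'$ be the vertex of $F$ that plays the role of $o$. The three components of $F-o'$ contain two, two and one branch vertices of $F$, respectively. We use the following observation.

> $(*)$ A mixed column that does not contain $o'$ meets only one component of $F-o'$.

Indeed, its vertices in $F$ induce a star, which is connected.

Every branch vertex of $T$ other than $o$ has degree three in the host and has a neighbour of degree one there. So none of them is $o'$. By Lemma 8, either $o'=o$ or $o'=w_i$ for a mixed column $i$.

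Suppose $o'=w_i$. By Lemma 8, two components $D,D'$ of $F-o'$ have all their branch vertices on the same side of column $i$. If that side had a mixed column, then both $D$ and $D'$ would meet the one nearest to $i$, since no branch vertex lies between the two columns. This contradicts $(*)$.

Hence the branch vertices in $D\cup D'$, of which there are at least three, are branch vertices of $T$ on that side. The left side has only two. On the right side, each of them is $o$ or is adjacent to $o$ in $F$. So $D$ and $D'$ both contain $o$, which is impossible.

Therefore $o'=o$. The components of $F-o$ containing $p_1$ and $p_2$ must each contain a second branch vertex, and it is $c_1$, $c_2$ or some $w_i$. If a mixed column existed, both components would meet the rightmost one, contradicting $(*)$.

So $F$ has no mixed column, and the component containing $p_1$ reaches $c_1$ or $c_2$. It can do so only through the chain. By (F2), $\varphi$ is satisfiable. ∎

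## 5. Proof of Theorem 5

Let $H_0$ be obtained from the complete graph on $\{a,b,c,d\}$ by subdividing $ab$ and $cd$ once each. Put $a,b$ and the vertex subdividing $ab$ on the left, and the other vertices on the right. Designate the edge $ac$, and let $G=G(H_0,\varphi)$. This host has three plain wires.

If $\varphi$ is satisfiable, then $K_4^\bullet$ is an induced minor of $G$ by (F1).

Conversely, let $(X_h)$ be an induced minor model of $K_4^\bullet$ in $G$. Thus the sets $X_h$ are disjoint and connected, and two of them are adjacent exactly when the corresponding vertices of $K_4^\bullet$ are. Let $F$ be the subgraph induced by their union.

Suppose first that $F$ has no mixed column. By (F3), its branch vertices are among $a,b,c,d$. Since $F$ has a $K_4$ minor, it contains a subdivision of $K_4$. This subdivision uses all three edges at $a$, so it runs through the chain. By (F2), $\varphi$ is satisfiable.

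We may now assume that $F$ has a mixed column. We will find a hole that contains four junctions of one layer.

**Step 1: stars.** For a mixed column $i$, let $S_i$ be the set of vertices $h$ such that $X_h$ meets $W_i$. As in [9], $S_i$ induces a star in $K_4^\bullet$, possibly a single vertex. Indeed, either some $X_h$ contains both values, so that $h$ is adjacent to the rest of $S_i$, or $S_i$ splits into two non-empty sets that are complete to each other. Since $K_4^\bullet$ has girth six, both cases give a star.

Hence $|S_i|\le4$, and $S_i$ contains at most two branch vertices. If it contains two, its only other element is their common neighbour.

Deleting a star from $K_4^\bullet$ leaves a connected graph. So the sets $X_h$ with $h\notin S_i$ all lie on one side of column $i$. Call the column *opening* if they lie to its right, and *closing* if they lie to its left.

If a closing column $j$ were left of an opening column $i$, then $S_i\cup S_j$ would contain all ten vertices, which is impossible. So all opening columns precede all closing columns.

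**Step 2: locating the branch vertices.** By left–right symmetry, assume that there is a closing column, and let $j$ be the leftmost one. Define sets $U$ and $M$ as follows.

- If there is an opening column, let $i$ be the rightmost one. Put $U=W_i$, and let $M$ consist of the vertices of $F$ between columns $i$ and $j$.
- Otherwise put $U=\{a,b\}$, and let $M$ consist of the vertices of $F$ left of column $j$, other than $a$ and $b$.

Every $X_h$ that avoids $U\cup W_j$ lies in $M$. No mixed column meets $M$. By (F3), each component of $F[M]$ is a path, attached to the rest of $F$ only at its ends. Each end is attached to a clique, possibly empty, contained in $U$ or in $W_j$.

Consequently, if $X_h\subseteq M$, then the neighbourhood of $X_h$ in $F$ is a union of two cliques. Since $K_4^\bullet$ is triangle-free, $h$ has degree at most two. So the set of every branch vertex meets $U$ or $W_j$.

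At most two of these four sets meet $U$, and at most two meet $W_j$. We can therefore name the branch vertices $1,2,3,4$ so that $X_1,X_2$ meet $U$ but not $W_j$, while $X_3,X_4$ meet $W_j$ but not $U$.

Write $X_{uv}$ for the set of the vertex subdividing $uv$. By Step 1 and the definition of $U$, the four sets $X_{13},X_{14},X_{23},X_{24}$ avoid $U\cup W_j$. So they lie in $M$.

**Step 3: four strands.** For $u\in\{1,2\}$ and $v\in\{3,4\}$, let $Q_{uv}$ be the component of $F[M]$ containing $X_{uv}$.

The set $X_u$ is connected, is adjacent to $X_{uv}$, meets $U$ and avoids $W_j$. So it contains all of $Q_{uv}$ on one side of $X_{uv}$, and that end of $Q_{uv}$ is attached to $U$. Likewise, $X_v$ contains all of $Q_{uv}$ on the other side, and that end is attached to $W_j$.

Thus $V(Q_{uv})\subseteq X_u\cup X_{uv}\cup X_v$. The four paths $Q_{uv}$ are therefore distinct, and each contains a junction of layer $j-1$.

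**Step 4: the hole.** The sets
$$X_1,\ X_{13},\ X_3,\ X_{23},\ X_2,\ X_{24},\ X_4,\ X_{14}$$
represent an induced 8-cycle of $K_4^\bullet$. In their union, take a shortest cycle $C$ that has an odd number of edges between $X_1$ and $X_{13}$. Such a cycle exists, since we can go once around the eight sets.

A chord would split $C$ into two shorter cycles, one of which again has an odd number of such edges. So $C$ is induced. It also meets all eight sets: once any one of them is removed, the edges between $X_1$ and $X_{13}$ form a cut of the remaining union. In particular, $C$ is a hole.

Since $C$ meets each $Q_{uv}$, and the ends of $Q_{uv}$ are attached only to cliques, $C$ contains each $Q_{uv}$ entirely. So $C$ contains four junctions of layer $j-1$.

By Lemma 7, $C$ has no mixed column. By Lemma 6, it traverses at least four wires. Only three wires are plain, so $C$ runs through the whole chain, and its traversals spell a word satisfying $\varphi$. ∎

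## 6. The remaining cases

The two exceptions in Theorem 1 are limits of this construction. Each cap in Lemma 7 can take at least two residues, and the sum of two 2-element subsets of $\mathbb Z_3$ is all of $\mathbb Z_3$. So the method does not decide the complexity of finding a hole of length divisible by three, the case singled out in [4, 8]. Also, the column bicliques contain holes of length four, which is why we need $\ell\ge5$ when $r\equiv4\pmod q$.

For $\ell\ge5$, Theorem 1 together with [4, 8] determines the complexity of $\mathrm{HOLE}(q,r,\ell)$ for every modulus except $3$.
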